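\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title[$N$-spike solutions of the fractional GM system]{Sharp Stability Thresholds and Classification of $N$-Spike Solutions to the Fractional Gierer--Meinhardt System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions with any number $N$ of spikes to the periodic one-dimensional fractional Gierer--Meinhardt system, with orders $1/4<s_1<1$ and $1/2<s_2<1$. Rigorous results in this range were previously available for two spikes. We show that every nondegenerate critical point of an explicit energy yields an $N$-spike solution, and that its Morse index is the number of unstable eigenvalues. For symmetric patterns we find the sharp stability threshold in the inhibitor diffusivity $D$. It equals the competition threshold for even $N$ and is strictly smaller for odd $N$, so the known two-spike criterion fails for every odd $N\ge3$. For small $D$ we classify all $N$-spike configurations by cyclic binary words. In contrast with the classical system, there are steady states with arbitrarily many distinct spike heights. This answers a question of Gomez, Wei and Yang.
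\end{abstract}

\maketitle

\section{Introduction}

The Gierer--Meinhardt (GM) system \cite{GM} describes a self-enhancing activator controlled by a faster diffusing inhibitor. When the activator diffuses very slowly it concentrates in spikes. For ordinary diffusion on an interval these patterns are well understood. Iron, Ward and Wei \cite{IWW} computed the stability thresholds of symmetric $N$-spike patterns, and Ward and Wei \cite{WaW} constructed asymmetric ones. Wei and Winter \cite{WW} made the reduction rigorous and proved that well separated spikes come in at most two heights. These works exploit the fact that the inhibitor solves an ODE between neighbouring spikes.

With L\'evy flights every spike interacts directly with every other one. Spikes in this setting were first studied in \cite{Nec,WY}. In this paper we consider
\begin{equation}\label{gm}
\begin{cases}
u_t+\e^{2s_1}(-\Delta)^{s_1}u+u-u^2/v=0,\\
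\tau v_t+D(-\Delta)^{s_2}v+v-u^2=0,
\end{cases}\qquad x\in\R/2\Z,
\end{equation}
where $0<\e\ll1$, $D>0$, $0\le\tau\le1$, $1/4<s_1<1$ and $1/2<s_2<1$. The closest earlier work is that of Gomez, Wei and Yang \cite{GWY}. They proved existence and stability theorems for two spikes, using numerically checked properties of the Green's function, and treated $N$ spikes formally. Their first open problem is to construct and classify the $N$-spike equilibria, and in particular to decide whether these are built from spikes of two types. Later papers treat other regimes. Symmetric multi-spike and asymmetric two-spike solutions for $s_1=s_2=1/2$ are constructed in \cite{MWY}. The range $s_2<1/2$ is studied, mostly formally, in \cite{GMWY}, and the fractional Schnakenberg system is studied formally in \cite{GWZ}.

Our contributions are the following. First, we prove existence and count all unstable eigenvalues for every $N$, on the whole range of $(s_1,s_2)$ and without numerical input. Second, we find the sharp threshold for symmetric patterns and show that the instability which sets it depends on the parity of $N$. Third, we classify all configurations for small $D$ and show that the number of distinct heights is unbounded. Fourth, we show that all asymmetric patterns are unstable unless $DN^{2s_2}$ lies in a compact interval independent of $N$. The reduction follows the general scheme of \cite{WW,GWY}. In place of the ODE we use the classical representation of the fractional Green's function as a positive mixture of exponentials \cite{KOH}.

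The results are stated in \S\ref{s:main}, and \S\ref{s:pre} contains preliminaries. In \S\ref{s:conf} we analyze the limiting finite-dimensional problem. The existence and stability theorems are proved in \S\ref{s:ex} and \S\ref{s:st}, and \S\ref{s:con} lists what remains open.

\section{Main results: Existence and Stability}\label{s:main}

Let $\Lambda=(-\Delta)^{s_1}+1$ and let $w$ be the even ground state of $\Lambda w=w^2$ on $\R$. Put
\[
\omega=\int w^2,\qquad a_1=\frac13\int w^3,\qquad a_2=\int (w')^2.
\]
A \emph{wave} is a smooth positive solution of \eqref{gm} of the form $(u,v)=(\e\omega)^{-1}(U,V)(y)$ with $y=x/\e-\nu t$. It is a steady state if $\nu=0$. It is \emph{stable} if the linearization in the moving frame has a simple eigenvalue $0$, due to translation, and all other eigenvalues have negative real part. It is \emph{unstable} if some eigenvalue has positive real part. Eigenvalues are counted with algebraic multiplicity.

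A \emph{configuration} $(\xi,p)$ consists of heights $\xi_i>0$ and points $p_1<\dots<p_N<p_1+2$. It is \emph{symmetric} if the heights are equal and the points are equally spaced. Set
\[
W_{\xi,p}(y)=\sum_{i=1}^N\sum_{n\in\Z}\xi_i\,w\Big(y-\frac{p_i+2n}{\e}\Big).
\]
A family of waves with $\e\to0$ and $\nu\to0$ \emph{concentrates at} $(\xi,p)$ if $\|U-W_{\xi,p^\e}\|_\infty\to0$ for some $p^\e\to p$.

With $m_i=\xi_i^2$, we define the Green's function and the energy
\[
G(x)=\frac12+\sum_{n\ge1}\frac{\cos\pi nx}{1+D(\pi n)^{2s_2}},\qquad
E(m,p)=\frac12\sum_{i,j}G(p_i-p_j)m_im_j-\frac23\sum_im_i^{3/2}.
\]
Let $\cG=(G(p_i-p_j))$, $\cH=\operatorname{diag}(\xi_i)$ and $\cB=\cG\cH$. The eigenvalues of $\cB$ are positive, since $\cG$ is positive definite. We use three assumptions, which extend those of \cite{GWY}.
\begin{enumerate}
\item[(H1)] $(m,p)$ is a critical point of $E$. That is, for all $i$,
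\begin{equation}\label{H1}
\xi_i=\sum_jG(p_i-p_j)\xi_j^2,\qquad F_i:=\sum_{j\ne i}G'(p_i-p_j)\xi_j^2=0.
\end{equation}
\item[(H2)] $1/2$ is not an eigenvalue of $\cB$.
\end{enumerate}
The blocks of the Hessian of $E$ are $E_{mm}=\cG-\frac12\cH^{-1}$ and
\begin{equation}\label{hess}
(E_{mp}\beta)_i=\sum_{j\ne i}m_jG'(p_i-p_j)(\beta_i-\beta_j),\qquad
\beta^TE_{pp}\beta=\sum_{i<j}m_im_jG''(p_i-p_j)(\beta_i-\beta_j)^2.
\end{equation}
Under (H2) the first equation of \eqref{H1} defines $\xi(p)$ locally, and hence $F(p)$ and $\cE(p)=E(m(p),p)$. Since $\partial_i\cE=m_iF_i$, at a critical point we have
\[
\cM:=\cH^{-1}\nabla F=\cH^{-3}\nabla^2\cE,\qquad \nabla^2\cE=E_{pp}-E_{pm}E_{mm}^{-1}E_{mp}.
\]
Thus $\cM$ has real eigenvalues $\mu_1,\dots,\mu_N$, and it annihilates $(1,\dots,1)$.
\begin{enumerate}
\item[(H3)] $\cM$ has rank $N-1$.
\end{enumerate}
Let $\ind(\xi,p)$ be the number of negative eigenvalues of the Hessian of $E$. Let $n_\cB$ be the number of eigenvalues of $\cB$ below $1/2$, which is the index of $E_{mm}$. By the Schur complement formula, under (H2),
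\begin{equation}\label{index}
\ind(\xi,p)=n_\cB+\#\{k:\mu_k<0\}.
\end{equation}

\begin{theorem}\label{t:ex}
\begin{enumerate}
\item If a family of waves concentrates at $(\xi,p)$, then (H1) holds and $\nu=o(\e)$.
\item If (H1)--(H3) hold, then for all small $\e$ there are waves concentrating at $(\xi,p)$. If the configuration is invariant under a reflection, they can be chosen to be steady states.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} System \eqref{gm} has no gradient structure. Without a reflection symmetry, translation invariance does not remove one of the $N$ reduced equations. This is why we allow a speed $\e\nu=o(\e^2)$.

\begin{theorem}\label{t:st}
Let $(\xi,p)$ satisfy (H1). There are $\tau_0,\la_0>0$ such that the following holds for $0\le\tau<\tau_0$, for any family of waves concentrating at $(\xi,p)$, and for $\e$ small.
\begin{enumerate}
\item If $n_\cB\ge1$, the wave is unstable.
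\item Under (H2) there are exactly $n_\cB$ eigenvalues with $\Re\la\ge0$ and $|\la|>\la_0$, and they have $\Re\la>0$. There are exactly $N$ eigenvalues with $|\la|\le\la_0$, namely
\[
\la_k=-\e^2\frac{a_1}{a_2}\big(\mu_k+o(1)\big),\qquad k=1,\dots,N.
\]
\item Under (H2) and (H3) exactly $\ind(\xi,p)$ eigenvalues have $\Re\la>0$. The only eigenvalue on the imaginary axis is $0$, and it is simple.
\end{enumerate}
\end{theorem}

From now on, statements on stability refer to $\tau<\tau_0$ and $\e\ll1$.

\begin{theorem}\label{t:sym}
For all $N\ge1$, $D>0$ and small $\e$ there is a $(2/N)$-periodic steady state concentrating at a symmetric configuration. For $N=1$ it is stable. For $N\ge2$ put
\[
\theta_N=\frac{2\pi\lfloor N/2\rfloor}{N},\qquad D_N=\Big(\frac2N\Big)^{2s_2}d(\theta_N),\qquad \hat D_N=\Big(\frac2N\Big)^{2s_2}\hat d(\theta_N),
\]
where $d$ and $\hat d$ are the strictly decreasing functions on $(0,\pi]$ defined in \eqref{dd}. They depend only on $s_2$.
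\begin{enumerate}
\item The steady state is stable if $D<D_N$. It is unstable if $D>D_N$ and $D\ne\hat D_N$.
\item All eigenvalues of $\cB$ exceed $1/2$ if and only if $D<\hat D_N$.
\item $D_2$ is the unique value of $D$ for which $G(0)=3G(1)$, and
\[
D_N=\hat D_N=(2/N)^{2s_2}D_2\quad(N\text{ even}),\qquad (2/N)^{2s_2}D_2<D_N<\hat D_N\quad(N\text{ odd}).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} For $N=2$, Lemma \ref{l:G} forces $p_2-p_1=1$. Then $E_{mp}=0$ and $E_{pp}$ is positive modulo translations. Theorems \ref{t:ex} and \ref{t:st} therefore contain the results of \cite{GWY}, where stability is decided by $\cB$ alone. For symmetric patterns that criterion remains correct for every even $N$. It fails on $(D_N,\hat D_N)$ for every odd $N\ge3$.

\begin{theorem}\label{t:cl}
For each $N$ there is $D_0>0$ such that the following holds for $D<D_0$.
\begin{enumerate}
\item Up to translation and cyclic relabelling, the solutions of (H1) correspond bijectively to the cyclic words of length $N$ in the letters $L,S$ with at least one $L$. As $D\to0$, $G(0)\xi_i$ tends to $1$ at each $L$ and to $0$ at each $S$.
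\item Each solution satisfies (H2) and (H3), and its index is the number of letters $S$. It is invariant under a reflection if its word is.
\item If the maximal runs of $S$ in the word have $n$ different positive lengths, the configuration has at least $n+1$ distinct heights.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} The words $LSLS^{N-3}$ and $LS\,LS^2\cdots LS^n\,LS^{n-1}\cdots LS^2$ are invariant under a reflection. Hence there are steady states with at least three heights for every $N\ge5$, and steady states with arbitrarily many heights. So the two-height theorem of \cite{WW} fails for every $s_2\in(1/2,1)$, although a coding by two letters survives for small $D$.

\begin{theorem}\label{t:as}
There are $0<c_*<C_*$, depending only on $s_2$, with the following property. Let $N\ge2$ and let $(\xi,p)$ satisfy (H1). Suppose that $DN^{2s_2}\ge C_*$, or that $DN^{2s_2}\le c_*$ and $(\xi,p)$ is not symmetric. Then $n_\cB\ge1$, so every family concentrating at $(\xi,p)$ is unstable.
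\end{theorem}

\section{Preliminaries}\label{s:pre}

We write $\langle y\rangle=1+|y|$ and $L_0=\Lambda-2w$.

\begin{proposition}[\cite{FL}]\label{p:w}
The ground state is smooth and positive, and $w+|yw'|\le C\langle y\rangle^{-1-2s_1}$. The kernel of $L_0$ is spanned by $w'$. Moreover $L_0$ has exactly one negative eigenvalue, which is simple with an even eigenfunction.
\end{proposition}

The next lemma adds an exact count to \cite[Theorem 3.2]{GWY}. It is proved in Appendix \ref{a:nlep}.

\begin{lemma}\label{l:nlep}
Let $0\le\gamma\ne1$ and consider the nonlocal eigenvalue problem
\[
L_0\phi+\gamma\omega^{-1}w^2\int w\phi+\la\phi=0.
\]
Its only eigenvalue on the imaginary axis is $0$, which is simple with eigenfunction $w'$. In $\Re\la>0$ it has exactly one eigenvalue if $\gamma<1$, and none if $\gamma>1$.
\end{lemma}

Let $P_t$ be the heat kernel of $(-\Delta)^{s_1}$ on $\R$. For $\Re\la\ge-1/2$ and $|\nu|\le1$, the inverse of $\Lambda-\nu\partial_y+\la$ is convolution with
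\[
k_{\la,\nu}(y)=\int_0^\infty e^{-(1+\la)t}P_t(y+\nu t)\,dt,\qquad k:=k_{0,0}.
\]

\begin{lemma}\label{l:k}
As an element of $L^1(\R)$, $k_{\la,\nu}$ is analytic in $\la$ and $C^1$ in $\nu$. For $|y|\ge1$,
\[
|k_{\la,\nu}|+|y\,\partial_yk_{\la,\nu}|+|\partial_\nu k_{\la,\nu}|\le C|y|^{-1-2s_1}.
\]
\end{lemma}

\begin{proof}
We have $|P_1^{(j)}|\le C\langle y\rangle^{-1-2s_1-j}$ for $j=0,1$. This is the decay estimate of \cite{BG} in dimensions one and three, since $P_1'$ is $-2\pi y$ times the three-dimensional kernel. By scaling, $t\|P_t'\|_1=Ct^{1-1/(2s_1)}$, which is integrable at $0$ because $s_1>1/4$. This gives the first claim. For the second, split the integral at $t=|y|/2$. For smaller $t$ use $|P_t^{(j)}(y+\nu t)|\le Ct|y|^{-1-2s_1-j}$. The remaining part is exponentially small in $|y|$.
\end{proof}

Next put $\ell=D^{1/(2s_2)}$ and
\[
\Pi(da)=\frac{2\sin\pi s_2}{\pi}\,\frac{a^{2s_2-1}\,da}{1+2a^{2s_2}\cos\pi s_2+a^{4s_2}},\qquad a>0.
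\]
Stieltjes inversion gives $(1+|\kappa|^{2s_2})^{-1}=\int a^2(a^2+\kappa^2)^{-1}\Pi(da)$; see \cite{KOH}. So $\Pi$ is a probability measure. Its first moment is finite and its second moment is infinite. It follows that $G=\sum_ng(\cdot+2n)$, where
\begin{equation}\label{mix}
g(x)=\int\frac a{2\ell}e^{-a|x|/\ell}\,\Pi(da),\qquad
G(x)=\int\frac a{2\ell}\frac{\cosh(a(1-x)/\ell)}{\sinh(a/\ell)}\,\Pi(da)\quad(0\le x\le2).
\end{equation}

\begin{lemma}\label{l:G}
\begin{enumerate}
\item[(a)] On $(0,2)$ the function $G$ is smooth, $G>0$ and $G''>0$. Also $G'(1)=0$, $G'(0+)=-\infty$ and $0\le G(0)-G(x)\le C|x|^{2s_2-1}/D$.
\item[(b)] $g(0)=c/\ell$. If $\ell=1$, then $|g^{(j)}(x)|\le C|x|^{-1-2s_2-j}$ for $j=0,1$.
\item[(c)] As $D\to0$ we have $G(0)=g(0)+O(D)$, and $G/D\to\cK(x):=c'\sum_n|x+2n|^{-1-2s_2}$ in $C^2_{\rm loc}(0,2)$.
\end{enumerate}
The positive constants depend only on $s_2$.
\end{lemma}

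\begin{proof}
The H\"older bound follows from $\sum(1-\cos\pi nx)n^{-2s_2}\le C|x|^{2s_2-1}$. Everything else follows from \eqref{mix} and the fact that the denominator in $\Pi$ is at least $\sin^2\pi s_2$. For (c), substitute $a\mapsto\ell a$ and use dominated convergence.
\end{proof}

Positivity and monotonicity of $G$ were proved earlier in \cite{LP}.

\section{Analysis of $N$-Spike Equilibrium Configurations}\label{s:conf}

In this section we derive Theorems \ref{t:sym}--\ref{t:as} from Theorems \ref{t:ex} and \ref{t:st}. The proofs of the latter do not use this section.

\subsection{Symmetric $N$-Spike Solutions}

\begin{proof}[Proof of Theorem \ref{t:sym}]
For $N=1$ we have $\cB=1$, the assumptions (H1)--(H3) hold and the index is $0$. So there is a stable steady state. For general $N$, take this solution with parameters $(N\e,N^{2s_2}D)$ and evaluate it at $Nx$. This proves existence.

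Let $N\ge2$, $h=2/N$ and $\delta=Dh^{-2s_2}$. Define
\[
A(\theta)=\sum_{j\in\Z}g(jh)\cos j\theta,\quad B(\theta)=-\sum_{j\ne0}g'(jh)\sin j\theta,\quad C(\theta)=\sum_{j\ne0}g''(jh)(1-\cos j\theta).
\]
The common height is $1/A(0)$. As in \cite{IWW,KWX} we decompose into the modes $e^{ij\theta}$ with $\theta=2\pi k/N$. By \eqref{hess}, after scaling the displacements by the common mass, the Hessian of $E$ splits into the blocks
\[
\begin{pmatrix}A(\theta)-\frac12A(0)&-iB(\theta)\\ iB(\theta)&C(\theta)\end{pmatrix}.
\]
The block $\theta=0$ has one positive eigenvalue and the translation mode. The modes $\theta$ and $2\pi-\theta$ are conjugate, so let $0<\theta\le\pi$. Then $C>0$, and the block is positive definite or indefinite according as $A(\theta)-\frac12A(0)-B^2/C$ is positive or negative.

By \eqref{mix}, $hg(x)=\int te^{-2t|x|/h}\,\Pi(da)$ with $t=a/(2\delta^{1/(2s_2)})$. For the single kernel $e^{-2t|x|/h}$, with $\Sigma=\sinh^2t+\sin^2\frac\theta2$, the three series equal
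\[
\frac{\sinh t\cosh t}{\Sigma}=\tanh t+\frac{\tanh t\cos^2\frac\theta2}{\Sigma},\qquad
\frac{2t}h\,\frac{\sin\frac\theta2\cos\frac\theta2}{\Sigma},\qquad
\frac{4t^2}{h^2}\,\frac{\coth t\,\sin^2\frac\theta2}{\Sigma}.
\]
Put $\beta=\frac h2b\cot\frac\theta2$. Completing the square gives
\[
h\big[A(\theta)-\tfrac12A(0)-2\beta B+\beta^2C\big]=Q(\delta,\theta,b):=\int\fq(t,\theta,b)\,\Pi(da),
\]
where
\begin{equation}\label{q}
\fq(t,\theta,b)=t\tanh t-\frac t2\coth t+\frac{t\coth t\,\cos^2\frac\theta2}{\sinh^2t+\sin^2\frac\theta2}\,(bt-\tanh t)^2 .
\end{equation}
The square vanishes at $b=t^{-1}\tanh t\in(0,1)$, and $B(\pi)=0$. Therefore
\[
h\big[A(\theta)-\tfrac12A(0)-B^2/C\big]=Q_*(\delta,\theta):=\min_{0\le b\le1}Q(\delta,\theta,b).
\]

In Appendix \ref{a:q} we show that $\fq$ is strictly increasing in $t$ for $b\in[0,1]$. Hence $Q$ is strictly decreasing in $\delta$. By \eqref{q} it is also strictly decreasing in $\theta$. Both properties pass to $Q_*$. Further, $\fq\to-1/2$ as $t\to0$, $\fq\to\infty$ as $t\to\infty$, and $|\fq|\le C(1+t)$, uniformly in $b$. So the equations
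\begin{equation}\label{dd}
Q_*(d(\theta),\theta)=0,\qquad Q(\hat d(\theta),\theta,0)=0
\end{equation}
define unique, strictly decreasing functions $d$ and $\hat d$. For $\theta<\pi$ we have $B>0$, so $d<\hat d$. Also $d(\pi)=\hat d(\pi)$.

The largest available $\theta$ is $\theta_N$, and the eigenvalues of $\cB$ are $A(\theta)/A(0)$. This gives (2). If $D<D_N$, the Hessian is positive modulo translations, and Theorem \ref{t:st}(3) gives stability. If $D_N<D<\hat D_N$, then (H2) holds, $n_\cB=0$ and the index is positive, so Theorem \ref{t:st}(2) gives instability. If $D>\hat D_N$, we use Theorem \ref{t:st}(1). Finally, $\theta_N=\pi$ exactly for even $N$, and for $N=2$ we have $A(\pi)-\frac12A(0)=\frac12(G(0)-3G(1))$. This gives (3).
\end{proof}

\noindent\textbf{Remark.} For $s_2=1$ the measure $\Pi$ is a point mass. The square in \eqref{q} can then be made to vanish, and all modes cross zero together, as in \cite{IWW}. Fractional diffusion separates these crossings.

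\subsection{Classification for Small $D$}

Fix $N\ge2$; the case $N=1$ is trivial. We replace $G$ by $\Gamma=G/G(0)$ and $\xi$ by $G(0)\xi$. This preserves \eqref{H1} and multiplies $E$ by a constant. Put $\eta=D/G(0)$. By Lemma \ref{l:G}, $\eta\asymp\ell^{1+2s_2}$ and $\Gamma/\eta\to\cK$ in $C^2_{\rm loc}(0,2)$. Indices are understood cyclically.

\begin{lemma}\label{l:sep}
There is $r\in(0,1/N)$ such that the following holds for small $D$. Let $p$ be weakly ordered and $0<\xi_j\le2$ for all $j$. Suppose $\xi_k\ge1/(2N)$ and $p_k<p_{k+1}\le p_k+r$. Then there is a block $I=\{k+1,\dots,l\}$, not containing $k$ and followed by a gap larger than $2r$, such that
\[
\sum_{i\in I,\ j\notin I}m_im_j\Gamma'(p_i-p_j)<0.
\]
\end{lemma}

\begin{proof}
Fix $M$ with $(M-1)^2>16N^3$. Since $|\cK'(x)|\sim cx^{-2-2s_2}$ as $x\to0$, we can choose $r$ with $M^Nr<1/2$ such that, for small $D$,
\[
|\Gamma'(R)|>16N^3|\Gamma'((M-1)R)|\qquad\text{for }R=r,Mr,\dots,M^{N-1}r.
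\]
For one of these $N$ values, $(p_k+R,p_k+MR]$ contains no point. Let $I$ index the points in $(p_k,p_k+R]$. Fix $i\in I$ and represent each $p_j$, $j\notin I$, in $[p_i-1,p_i+1)$. The points to the left of $p_i$ contribute nonpositive terms to $\sum_{j\notin I}m_j\Gamma'(p_i-p_j)$, and $j=k$ contributes at most $-|\Gamma'(R)|/(4N^2)$. The points to the right contribute at most $4N|\Gamma'((M-1)R)|$ in total. So the sum is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cl}]
\emph{Step 1: a priori bounds.} A solution of \eqref{H1} has $1/N\le\max\xi_i\le1$. Call $k$ \emph{large} if $\xi_k\ge1/(2N)$ and \emph{small} otherwise. The sum in Lemma \ref{l:sep} equals $\sum_{i\in I}m_iF_i=0$. Hence, by the lemma and its mirror image, no other point lies within distance $r$ of a large one. It follows that $\xi_k=1-O(\eta)$ for large $k$. The greatest small height $\xi_*$ satisfies $\xi_*\le C\eta+N\xi_*^2\le C\eta+\xi_*/2$. So all small heights are $O(\eta)$.

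\emph{Step 2: the heights.} Prescribe a nonempty set of large indices. Let $\mathcal P$ be the convex set of weakly ordered $p$ in which every gap adjacent to a large index is at least $r$. For $p\in\mathcal P$ write the height equations as
\[
\xi_i=\tfrac12+\tfrac12\Big(1-4\sum_{j\ne i}\Gamma(p_i-p_j)\xi_j^2\Big)^{1/2}\quad(i\text{ large}),\qquad
\xi_i=\sum_j\Gamma(p_i-p_j)\xi_j^2\quad(i\text{ small}).
\]
For small $D$ this is a contraction on the box where $|\xi_i-1|\le1/4$ for large $i$ and $0\le\xi_i\le1/(4N)$ for small $i$. The solution $\xi(p)$ depends smoothly on the entries $\Gamma(p_i-p_j)$. Its large entries are $1-O(\eta)$ and its small entries are $\asymp\eta$. The function $\cE(p)$ is continuous on $\mathcal P$, and along any motion
\begin{equation}\label{env}
d\cE=\sum_{i<j}m_im_j\,d\Gamma(p_i-p_j).
\end{equation}
By Step 1, the solutions of \eqref{H1} with these large indices are exactly the interior critical points of $\cE$.

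\emph{Step 3: convexity.} The large block of $E_{mm}$ is $\frac12I+O(\eta)$. The small block is negative definite, hence so is the Schur complement of the large block. Thus (H2) holds, $n_\cB$ is the number of small indices, and
\[
X^TE_{mm}^{-1}X\le3\sum_{k\text{ large}}X_k^2\qquad\text{for all }X\in\R^N.
\]
Take $X=E_{mp}\beta$ and put $S=\sum_{k\text{ large}}\sum_jm_j(\beta_k-\beta_j)^2$. By \eqref{hess}, the right side is at most $C\eta^2S$, whereas $\beta^TE_{pp}\beta\ge c\eta S$. So $\nabla^2\cE\ge\frac12E_{pp}$, which is positive modulo translations in the interior of $\mathcal P$. There is therefore at most one critical point up to translation. It satisfies (H3), and its index is $n_\cB$.

\emph{Step 4: existence.} Minimize $\cE$ over $\mathcal P$, which is compact modulo translations. If a gap next to a large index were equal to $r$, shifting the block of Lemma \ref{l:sep} away from that index would decrease $\cE$, by \eqref{env}. If several points coincided, moving the last of them to the right would decrease $\cE$, since $\Gamma'(0+)=-\infty$. So the minimizer is interior. This proves (1) and (2); the statement on reflections follows from uniqueness.

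\emph{Step 5: distinct heights.} Let $n_L$ be the number of large spikes. They solve the $n_L$-spike equations with errors $O(\eta^3)$. Divide the force equations by $\eta$ and fix one position. As $D\to0$ the resulting system converges in $C^1_{\rm loc}$ to
\[
\xi_i-\xi_i^2=0,\qquad\sum_{j\ne i}\xi_j^2\cK'(p_i-p_j)=0.
\]
Since $\cK''>0$, the only solution with $\xi_i=1$ is equally spaced, and the differential there is injective. Hence the large spikes differ by $O(\eta^2)$ from the exact symmetric $n_L$-spike configuration $(\xi^*,p^*)$.

Let $v^*=\sum_j(\xi_j^*)^2\Gamma(\cdot-p_j^*)$. At the midpoints of all the gaps of $p^*$ this function has the same value $v_0\asymp\eta$ and zero derivative. Away from $p^*$ we have $(v^*)''\asymp\eta$. Consider a run of $k$ small spikes in the gap with midpoint $x_0$. Near them, all other spikes together generate the field $v^*+O(\eta^3)$ in $C^1$. Let
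\[
\varrho=\max|p_i-x_0|,\qquad\varsigma=\max\big(1-\Gamma(p_i-p_j)\big),
\]
with maxima over the run. Convexity gives $-x\Gamma'(x)\le1-\Gamma(x)$ on $(0,2)$. Summing $m_i(p_i-x_0)F_i=0$ over the run, we obtain
\[
c\eta^3\varrho^2\le C\eta^5+C\eta^4\varsigma .
\]
Since $\varsigma\le1$, we get $\varrho^2=O(\eta)=o(\ell^2)$. Then $\varsigma\le C(\varrho/\ell)^{2s_2-1}\to0$, and the same inequality yields $\varrho^2=o(\eta)$. The height equation now gives
\[
\xi_i=v_0+(k+o(1))v_0^2\qquad\text{throughout the run}.
\]
So runs of different lengths have different heights, and the large spikes supply one more.
\end{proof}

\subsection{Instability of Asymmetric Solutions}

\begin{proof}[Proof of Theorem \ref{t:as}]
Suppose $n_\cB=0$, that is, $E_{mm}\ge0$. The diagonal entries and \eqref{H1} give $\frac12\le G(0)\xi_i\le1$. Testing $E_{mm}$ on the difference of two basis vectors gives
\[
G(0)-G(p_i-p_j)\ge G(0)/2\ge g(0)/2.
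\]
By Lemma \ref{l:G} every gap is at least $c_0\ell$, with $c_0=c_0(s_2)>0$. Thus $N\ell\le2/c_0$, which proves the first assertion.

Now let $H=2/(N\ell)$ be large, so that $G(0)\le\frac32g(0)$. Rescale lengths and heights so that $\ell=1$ and $g(0)=1$. Then $\frac13\le\xi_i\le1$. Extend the configuration periodically to $i\in\Z$, and define
\[
J_k=\sum_{i\le k<j}m_im_j|g'(p_j-p_i)|.
\]
Since $J_k-J_{k-1}=m_kF_k=0$, this quantity is independent of $k$. Some gap is at least $H$, so every gap satisfies
\[
\tfrac1{81}|g'(p_{k+1}-p_k)|\le J_k\le C\sum_{i,j\ge0}(H+c_0i+c_0j)^{-2-2s_2}\le CH^{-2s_2}.
\]
Hence the smallest gap tends to infinity with $H$, uniformly in $N$. For large $H$ we get $\xi_i-\xi_i^2=\sum_{j\ne i}m_jg(p_j-p_i)<3/16$, and so $\xi_i>3/4$.

Finally, write
\[
E=\sum_{i=1}^N\Big(\frac12m_i^2-\frac23m_i^{3/2}+\sum_{j>i}m_im_jg(p_j-p_i)\Big)
\]
and use the variables $(\log m,p)$. By \eqref{mix}, the interaction terms are positive mixtures of exponentials of affine functions. The other terms have second derivative $2\xi_i^3(\xi_i-\frac34)$ in $\log m_i$. So $E$ is strictly convex modulo translations on the convex set of ordered configurations with all $\xi_i>3/4$. This set contains both critical points $(\xi_i,p_i)_i$ and $(\xi_{i+1},p_{i+1})_i$. They must differ by a translation, so the configuration is symmetric.
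\end{proof}

\section{Rigorous proof of the existence results}\label{s:ex}

\subsection{Study of the Approximate Solutions}

We work on $\mathbb T_\e=\R/(2/\e)\Z$ with centres $q_i=p_i^\e/\e$. Set
\[
\rho(y)=\langle\operatorname{dist}(y,\{q_i\})\rangle^{-1-2s_1},\qquad\|f\|_*=\|f/\rho\|_\infty .
\]
Since $s_1>1/4$, we have $\rho^2\jz^2\le\jz^{-1}$ at distance $|z|$ from the centres. Define
\[
R_\la f=k_{\la,\nu}*f,\qquad K_\la f(y)=\frac1\omega\int_{\mathbb T_\e}G^\la(\e(y-y'))f(y')\,dy',
\]
\[
G^\la(x)=\frac12\sum_{n\in\Z}\frac{e^{i\pi nx}}{1+\tau\la-i\pi\tau\e\nu n+D|\pi n|^{2s_2}},
\]
and write $R=R_0$, $K=K_0$. Waves are the positive solutions of
\begin{equation}\label{fix}
U=R[U^2/V],\qquad V=K[U^2].
\end{equation}
By Lemma \ref{l:k}, $R_\la$ is uniformly bounded for $\|\cdot\|_\infty$ and for $\|\cdot\|_*$, and $R-k*{}$ is $O(|\nu|)$ in both norms. Since $s_2>1/2$, for $\Re\la\ge-1/2$ we have
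\begin{equation}\label{Gl}
\|G^\la\|_\infty\le2G(0),\qquad\|G^\la-G\|_\infty\le C\tau(|\la|+\e|\nu|).
\end{equation}

Call a sequence $U$ \emph{admissible} if $\e,\nu\to0$, $p^\e\to p$, $\|U\|_*\le C$ and $\|U-W_{\xi,p^\e}\|_\infty\to0$, where $(\xi,p)$ solves the first equation of \eqref{H1}. We always put $V=K[U^2]$ and
\[
T(\la)\phi=R_\la\Big[\frac{2U}{V}\phi-\frac{2U^2}{V^2}K_\la[U\phi]\Big].
\]
Let $J_i$ be the set of points whose nearest centre is $q_i$. The map $\phi\mapsto((1_{J_i}\phi)(q_i+\cdot))_i$ embeds $L^\infty(\mathbb T_\e)$ isometrically in the fixed space $L^\infty(\R)^N$. We extend $T(\la)$ by zero on functions supported outside the translated cells.

\begin{lemma}\label{l:lim}
If $U$ is admissible, then $c\le V\le C$, and $V(q_i+\cdot)\to\xi_i$ locally uniformly. Moreover
\[
\|R[U^2/V]-W_{\xi,p^\e}\|_*\to0,\qquad\|T(\la)\phi\|_*\le C\|\phi\|_\infty.
\]
Locally uniformly in $\Re\la>-1/2$, $T(\la)$ converges in operator norm to the compact operator
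\[
T^0(\la)\Phi=k_{\la,0}*\Big[2w\Phi-\frac2\omega w^2\,\cB^\la\!\int w\Phi\Big],\qquad \cB^\la_{ij}=G^\la(p_i-p_j)\big|_{\nu=0}\,\xi_j.
\]
\end{lemma}

\begin{proof}
The statements on $V$ follow from $\min G>0$, \eqref{Gl} and dominated convergence. The function $U^2/V-\sum_{i,n}\xi_iw^2(\cdot-q_i-2n/\e)$ is $O(\rho^2)$ and tends to zero near the centres, so it is $o(\rho)$. Since $k*w^2=w$, the next claim follows. The coefficients in $T$ are $O(\rho)$. This gives the bound on $T$, and shows that cutting the coefficients off at distance $M$ from the centres changes $T$ by $O(M^{-2s_1})$. After this cut-off the coefficients converge uniformly, $k_{\la,\nu}\to k_{\la,0}$ in $L^1$, and the coupling of different cells through $R_\la$ tends to zero.
\end{proof}

The positions are determined by odd parts, and using this removes the even corrections of order $\e^{2s_2-1}$. Fix $r>0$ with $5r$ smaller than all gaps of $p$. Call $\{|y-q_i|\le r/\e\}$ the $i$-th \emph{window}. For fixed $i$ write $f_\pm(z)=f(q_i\pm z)$, and put
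\[
f^o=\tfrac12(f_+-f_-)\ \text{ for }|z|\le r/\e,\qquad f^o=0\ \text{ otherwise}.
\]
Choose an odd $\zeta\in C_c^\infty(\R)$ with $\zeta w'\ge0$ and $2\int\zeta ww'=1$. Let $\zeta_j=\zeta(\cdot-q_j)$.

\begin{lemma}\label{l:odd}
\begin{enumerate}
\item[(a)] If $|f|\le C\rho$, then $(k*f)^o=k*f^o+O(\e^{1+2s_1})$ uniformly on $\R$.
\item[(b)] If $|f|\le C\rho^2+o(\e)\rho$ and $\omega^{-1}\int_{J_j}f\to f_j$ for each $j$, then for $|z|\le r/\e$,
\[
(Kf)^o=\e z\sum_{j\ne i}f_jG'(p_i-p_j)+o(\e)\jz^2+o(1)\|f^o/\rho_+\|_\infty.
\]
\item[(c)] Let $\phi,h,e\in L^\infty(\R)$ be odd, with $\int\phi\zeta=0$ and $\phi=k*(2w\phi+h)+c\zeta+e$ for a constant $c$. Then
\[
\|\phi\|_\infty\le C(\|h\|_\infty+\|e\|_\infty),\qquad c=-\int hw'+O(\|e\|_\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Convolution with $k$ commutes with reflections. By Lemma \ref{l:k}, the part of $f$ outside the window contributes $O(\e^{1+2s_1})$ inside it. Outside the window, $|k*f^o|\le C\jz^{-1-2s_1}$.

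(b) Replacing $G^0$ by $G$ costs $O(\e|\nu|)$. The mass of $f$ outside all windows is $o(\e)$. On the windows $j\ne i$ the kernel is smooth, and Taylor's formula gives the main term with error $o(\e)|z|+O(\e^2z^2)$. Since $G$ is even and $\int f^o=0$, the $i$-th window contributes
\[
\omega^{-1}\int[G(\e z-\e z')-G(\e z)]f^o(z')\,dz'.
\]
This is $o(1)\|f^o/\rho_+\|_\infty$ by uniform continuity of $G$ and dominated convergence.

(c) Testing against $2ww'$ and using $k*(2ww')=w'$ gives the formula for $c$. The operator $\phi\mapsto k*(2w\phi)$ is compact on $L^\infty$. Its fixed points decay, so they are multiples of $w'$ by Proposition \ref{p:w}. As $\int\zeta w'>0$, the bound follows.
\end{proof}

\begin{proposition}\label{p:force}
Let $U$ be admissible, with $U=R[U^2/V]+\sum_jc_j\zeta_j$ and $\int U\zeta_j=0$ for all $j$. Then
\begin{equation}\label{force}
c_i=-\e a_1F_i-\nu a_2\xi_i+o(\e+|\nu|),\qquad\|U^o\|_\infty\le C(\e|F_i|+|\nu|)+o(\e).
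\end{equation}
\end{proposition}

\begin{proof}
Since $(U^2)^o=(U_++U_-)U^o$, Lemma \ref{l:odd}(b) gives
\begin{equation}\label{Vo}
V^o=\e F_iz+o(\e)\jz^2+o(\|U^o\|_\infty).
\end{equation}
Hence, uniformly in $z$,
\[
\Big(\frac{U^2}V\Big)^o=\frac{U_++U_-}{V_+}U^o-\frac{U_-^2}{V_+V_-}V^o=2wU^o-\e F_izw^2+o(\e+\|U^o\|_\infty).
\]
By Lemma \ref{l:k} and the identity $\partial_\nu k_{0,\nu}|_{\nu=0}*w^2=k*w'$, the odd part of $(R-k*)[U^2/V]$ is $\nu\xi_i\,k*w'+o(|\nu|)$. So Lemma \ref{l:odd}(a) yields
\[
U^o=k*(2wU^o-\e F_izw^2+\nu\xi_iw')+c_i\zeta+o(\e+|\nu|+\|U^o\|_\infty).
\]
Now apply Lemma \ref{l:odd}(c), and note that $\int zw^2w'=-a_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}(1)]
We have $V\ge c$. So for any $\delta>0$ there is $M$ such that, for small $\e$, $U/V\le\delta$ at distance more than $M$ from the centres. By \eqref{fix}, $\|U\|_*\le C_M+C\delta\|U\|_*$, and hence $\|U\|_*\le C$. Passing to the limit in \eqref{fix} near $q_i$ gives the first equation of \eqref{H1}. Thus $U$ is admissible.

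Since $\int w'\zeta>0$, the intermediate value theorem lets us move each $q_i$ by $o(1)$ so that $\int U\zeta_i=0$. Then \eqref{force} holds with $c_i=0$. Multiply it by $m_i$ and sum. As $G'$ is odd, $\sum m_iF_i=0$, and we get $\nu=o(\e)$. Consequently $F_i=0$ for all $i$.
\end{proof}

By \eqref{force} and \eqref{Vo}, with this choice of centres every concentrating family satisfies
\begin{equation}\label{even}
\nu=o(\e),\qquad\|U^o\|_\infty=o(\e),\qquad V^o=o(\e)\jz^2 .
\end{equation}

\subsection{The Lyapunov--Schmidt Reduction}

Define
\[
\mathcal A(\la)(\phi,c)=\Big(\phi-T(\la)\phi-\sum_jc_j\zeta_j,\ \Big(\int\phi\zeta_j\Big)_j\Big),
\]
and let $\mathcal A^0(\la)$ be its limit.

\begin{lemma}\label{l:inv}
If $U$ is admissible and (H2) holds, then $\mathcal A^0(0)$ is invertible. For small $\e$, $\mathcal A(0)^{-1}$ is uniformly bounded for both $\|\cdot\|_\infty$ and $\|\cdot\|_*$.
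\end{lemma}

\begin{proof}
The operator $\mathcal A^0(0)$ is Fredholm of index zero. For $(\Phi,c)$ in its kernel, testing each component against $2ww'$ gives $c=0$. Diagonalize $\cB=\cB^0$. By Lemma \ref{l:nlep} and (H2), each component of $\Phi$ is a multiple of $w'$, so $\Phi=0$. Norm convergence gives the bound in $L^\infty$. The weighted bound follows from $\|T\phi\|_*\le C\|\phi\|_\infty$.
\end{proof}

Let $(\xi^0,p^0)$ satisfy (H1)--(H3). Take $p$ in a small closed ball around $p^0$, and let $\nu=\e\hat\nu$ with $|\hat\nu|\le1$. We look for $U=W_{\xi(p),p}+\phi$ such that
\begin{equation}\label{LS}
U=R\big[U^2/K[U^2]\big]+\sum_jc_j\zeta_j,\qquad\int U\zeta_j=0.
\end{equation}
At $(\phi,c)=0$ the error is $o(1)$ in $\|\cdot\|_*$ by Lemma \ref{l:lim}, and the linearization is $\mathcal A(0)$. The second derivative is uniformly bounded on a fixed $\|\cdot\|_*$-ball, because $K[U^2]\ge c$ there and $\|\rho\|_{L^1}\le C$. The contraction principle gives a solution $(\phi,c)$, unique in a fixed small ball. It is continuous in $(p,\hat\nu)$, and $\|\phi\|_*\to0$. All these statements are uniform in $(p,\hat\nu)$, since the lemmas apply along every convergent sequence of parameters.

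\subsection{The Reduced Problem}

\begin{proof}[Proof of Theorem \ref{t:ex}(2)]
By Proposition \ref{p:force},
\[
-c/\e\to a_1F(p)+a_2\hat\nu\,\xi(p)\qquad\text{uniformly in }(p,\hat\nu).
\]
By (H3), $\nabla F(p^0)=\cH^{-2}\nabla^2\cE$ has kernel spanned by $(1,\dots,1)$ and range $(m^0)^\perp$. This range does not contain $\xi^0$. So on the slice $\sum(p_i-p_i^0)=0$ the limit map has a nondegenerate zero at $(p^0,0)$. By Brouwer degree, $c$ vanishes at some $(p^\e,\hat\nu_\e)\to(p^0,0)$. The corresponding $U$ solves \eqref{fix}. It is positive because $k_{0,\nu}>0$, and smooth by bootstrapping.

Suppose now that the configuration is invariant under $x\mapsto-x$, with induced permutation $\iota$. Take $\nu=0$ and restrict $p-p^0$ to the space $Y=\{\beta:\beta_{\iota(i)}=-\beta_i\}$. Uniqueness in \eqref{LS} shows that $U$ is even and $c\in Y$. The matrix $\nabla F(p^0)$ preserves $Y$ and is invertible on it, since $(1,\dots,1)\notin Y$. The degree argument in $Y$ gives a steady state.
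\end{proof}

\section{Rigorous proof of the stability analysis}\label{s:st}

Consider a family concentrating at $(\xi,p)$, with centres chosen so that \eqref{even} holds. For $\Re\la>-1/2$ the linearized inhibitor equation is solved by $\psi=2K_\la[U\phi]$. The eigenvalue problem then becomes $\phi=T(\la)\phi$. These are analytic equivalences, so the eigenvalues are the characteristic values of $I-T(\la)$, with the same multiplicities. We use the operator Rouch\'e theorem of Gohberg and Sigal \cite{GS}. It states that the total multiplicity of an analytic family ``identity plus compact'' inside a contour on which it is invertible is unchanged by sufficiently small perturbations in norm.

\subsection{Stability Analysis: Large Eigenvalues}

The bracket in the definition of $T(\la)$ is uniformly bounded on $L^2$, by \eqref{Gl}. For $\Re\la\ge0$ and $|\nu|\le1$, the symbol $1+|\kappa|^{2s_1}-i\nu\kappa+\la$ tends to infinity with $|\la|$, uniformly in $\kappa\in\R$. So all eigenvalues with $\Re\la\ge0$ satisfy $|\la|<M$, with $M$ independent of $\e$ and $\tau$.

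For $\tau=0$ we have $\cB^\la=\cB$. Diagonalizing $\cB$ splits $\Phi=T^0(\la)\Phi$ into $N$ copies of the problem in Lemma \ref{l:nlep}, with $\gamma/2$ running through the eigenvalues of $\cB$. The multiplicities in $L^\infty$ and $L^2$ agree, because all root functions are bounded and decay.

If $n_\cB\ge1$, there is an isolated characteristic value with positive real part. By \eqref{Gl}, Lemma \ref{l:lim} and Rouch\'e's theorem, it persists for small $\tau$ and then for small $\e$. This proves Theorem \ref{t:st}(1).

Under (H2), the limit problem with $\tau=0$ has $n_\cB$ characteristic values in $\Re\la>0$. Its only other one in $\Re\la\ge0$ is $\la=0$, of multiplicity $N$. Choose $\la_0$ so small that the disc $|\la|\le\la_0$ contains no further characteristic value and $\mathcal A^0(\la)$ is invertible on it. Apply Rouch\'e's theorem to this disc and to $\{\Re\la>0,\ \la_0<|\la|<M\}$. This gives $\tau_0$ and both counts in Theorem \ref{t:st}(2).

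\subsection{Stability Analysis: Small Eigenvalues}

For $|\la|\le\la_0$ and $\beta\in\mathbb C^N$, solve
\begin{equation}\label{gru}
\mathcal A(\la)(\phi,c)=\Big(0,\Big(\beta_j\int U'\zeta_j\Big)_j\Big),
\end{equation}
and write $c=M_\e(\la)\beta$. Note that $\int U'\zeta_j\to\xi_j\int w'\zeta\ne0$. The eigenvalues in the disc are therefore the zeros of $\det M_\e$, with the same multiplicities.

By Lemma \ref{l:lim}, $M_\e$ converges uniformly to the analogous matrix $M^0$ of the limit problem. For that problem $\Phi_i=\beta_i\xi_iw'+O(\la)$. Testing against $(\Lambda+\la)w'$ gives $\la\int\Phi_iw'=c_i(1+O(\la))$. So $M^0(\la)=a_2\la\cH+O(\la^2)$, and by Cauchy's estimates
\begin{equation}\label{Ml}
M_\e(\la)=M_\e(0)+\la\big(a_2\cH+o(1)+O(\la)\big).
\end{equation}

\begin{proposition}\label{p:M}
$M_\e(0)=\e^2\big(a_1\nabla F(p)+o(1)\big)$.
\end{proposition}

\begin{proof}
Write $T=T(0)$ and $f=U^2/V$.

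\emph{Step 1: derivative bounds.} We have $U'=R[f']$ and $V'=K[2UU']$, so $|f'|\le C\rho\|U'\|_\infty$. Split $k_{0,\nu}$ into a fixed function in $C_c^\infty$ and a remainder that is small in $L^1$. This gives $\|U'\|_\infty\le C+\frac12\|U'\|_\infty$. It follows in turn that $|f'|\le C\rho$, $|U'|\le C\rho$ and $|f'|\le C\rho^2$.

\emph{Step 2: an approximate solution.} Regard $\beta$ as the step function equal to $\beta_i$ on $J_i$, and put $Z=\beta U'$. A direct computation gives
\[
TZ-Z=R[\beta f']-\beta R[f']+R\Big[\frac{U^2}{V^2}\,e\Big],\qquad
e=\sum_{j\ne i}(\beta_i-\beta_j)K\big[1_{J_j}(U^2)'\big]\ \text{ on }J_i.
\]
The interaction of each spike with itself has cancelled exactly.

Let $\chi_j$ be a smooth cut-off supported in the $j$-th window, equal to $1$ on its middle half, with $|\chi_j'|\le C\e$. By Step 1, the functions $1_{J_j}f'-(\chi_jf)'$ and $1_{J_j}(U^2)'-(\chi_jU^2)'$ are $O(\e^{2+4s_1})$ in $L^\infty$. Their $L^1$ norms are thus $O(\e^{1+4s_1})=o(\e^2)$. Integrating by parts and using Lemma \ref{l:k}, we obtain on $J_i$
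\[
R[\beta f']-\beta R[f']=\sum_{j\ne i}(\beta_j-\beta_i)R[1_{J_j}f']=O(\e^{2+2s_1}).
\]
In the same way, using \eqref{Gl} and $\nu=o(\e)$, we get $e(q_i+z)=\e\,e_i(\e z)+o(\e^2)$ on $J_i$, where
\[
e_i(x)=\sum_{j\ne i}\frac{\beta_i-\beta_j}\omega\int G'(p_i^\e+x-\e y)\chi_jU^2\,dy .
\]
The functions $e_i$ are bounded in $C^2$ on the cells, and
\[
e_i(0)\to(E_{mp}\beta)_i,\qquad e_i'(0)\to\sum_{j\ne i}m_jG''(p_i-p_j)(\beta_i-\beta_j).
\]

\emph{Step 3: the change in the heights.} Write the solution of \eqref{gru} at $\la=0$ as $\phi=Z+\e\Theta$. Let $\tilde e(q_i+z)=e_i(\e z)$ on $J_i$. Then $\int\Theta\zeta_j=0$ and, in $L^\infty$,
\begin{equation}\label{Theta}
\Theta=R[\Xi]+\sum_j\frac{c_j}\e\zeta_j+o(\e),\qquad\Xi=\frac{2U}V\Theta+\frac{U^2}{V^2}\big(\tilde e-2K[U\Theta]\big).
\end{equation}
By Lemmas \ref{l:lim} and \ref{l:inv}, $c/\e$ is bounded and $\Theta\to(\alpha_iw)_i$ in $L^\infty(\R)^N$, where $(I-2\cB)\alpha=-E_{mp}\beta$. Differentiating the first equation of \eqref{H1} shows that $\alpha=-\nabla\xi(p)\beta$. Equation \eqref{Theta} also gives $|\Theta|\le C\rho+o(\e)$.

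\emph{Step 4: the odd part.} By \eqref{even} and the last bound,
\[
\|(U\Theta)^o/\rho_+\|_\infty\le C\|\Theta^o\|_\infty+o(\e).
\]
So Lemma \ref{l:odd}(b) applies to $U\Theta$ with $f_j=\xi_j\alpha_j$. It gives
\[
(\tilde e-2K[U\Theta])^o=\e b_iz+o(\e)\jz^2+o(\|\Theta^o\|_\infty),
\]
where
\[
b_i=\sum_{j\ne i}\big[m_jG''(p_i-p_j)(\beta_i-\beta_j)-2\xi_j\alpha_jG'(p_i-p_j)\big]=(\nabla F(p)\beta)_i.
\]
By \eqref{even}, the terms of $\Xi^o$ containing $U^o$ are $o(\e)$. So are those containing $V^o$, because $V^o$ is bounded and is always multiplied by a factor $O(\rho^2)+o(\e)$. Hence
\[
\Xi^o=2w\Theta^o+\e b_izw^2+o(\e+\|\Theta^o\|_\infty).
\]
We may replace $R$ by $k*{}$ in \eqref{Theta}, since $\nu=o(\e)$. Parts (a) and (c) of Lemma \ref{l:odd} now give $c_i/\e=\e a_1b_i+o(\e)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:st}]
By \eqref{Ml} and Proposition \ref{p:M},
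\[
\e^{-2}M_\e(\e^2z)\to\cH(a_2z+a_1\cM)
\]
locally uniformly in $z\in\mathbb C$. Hurwitz's theorem gives $N$ eigenvalues $-\e^2(a_1/a_2)(\mu_k+o(1))$. They exhaust the count in the disc, which proves (2). Translation invariance makes $0$ an eigenvalue. Under (H3) exactly one $\mu_k$ vanishes, so this eigenvalue is simple. Now (3) follows from \eqref{index}.
\end{proof}

\section{Conclusion and Open Problems}\label{s:con}

For small $\tau$, the existence and stability of nondegenerate $N$-spike solutions of \eqref{gm} are governed by the critical points of $E$ and their Morse indices. The analysis of $E$ gave the sharp threshold for symmetric patterns, all configurations for small $D$, and steady states with arbitrarily many heights.

Several questions are not settled here. We have not excluded stable asymmetric patterns for $c_*<DN^{2s_2}<C_*$. Our classification concerns limiting configurations with distinct points, and it is complete only for small $D$. Theorem \ref{t:sym} leaves out the degenerate values $D=D_N$ and $D=\hat D_N$. For configurations without a reflection symmetry we have shown that the speed is $o(\e^2)$, but we have not decided whether it vanishes. Finally, oscillatory instabilities for larger $\tau$ have not been considered.

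\appendix

\section{The nonlocal eigenvalue problem}\label{a:nlep}

We prove Lemma \ref{l:nlep}. Stability for $\gamma>1$ is due to \cite{Wei} in the local case and to \cite{GWY} in the fractional case. Counting crossings by means of a spectral measure is also the method used in \cite{CKW} for the local operator.

On odd functions the problem is $L_0\phi+\la\phi=0$, which contributes only the simple eigenvalue $0$. On even functions $L_0$ is invertible. Let $\sigma$ be its spectral measure for the vector $w/\sqrt\omega$. It is supported in $\{-t_0\}\cup(0,\infty)$ for some $t_0>0$. The identities $L_0w=-w^2$ and $L_0(w+\frac1{2s_1}yw')=-w$ give
\begin{equation}\label{mom}
\int t\,d\sigma=-\frac{3a_1}\omega<0,\qquad\int\frac{d\sigma}t=\frac1{4s_1}-1<0.
\end{equation}
The perturbation has rank one. So the eigenvalues near the imaginary axis are, with multiplicity, the zeros of
\[
f_\gamma(\la)=1+\frac\gamma\omega\int w(L_0+\la)^{-1}w^2=1-\gamma\int\frac t{t+\la}\,d\sigma.
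\]
Let $\kappa\ne0$ be real. By the arithmetic-geometric mean inequality,
\[
\frac t{t^2+\kappa^2}\le\frac{\kappa^2t+t_0^4/t}{(t_0^2+\kappa^2)^2}\qquad\text{for }t>0,
\]
and equality holds at $t=-t_0$. Hence \eqref{mom} gives $\int t(t^2+\kappa^2)^{-1}d\sigma<0$, so $\Im f_\gamma(i\kappa)\ne0$ for $\gamma>0$. Also $f_\gamma(0)=1-\gamma$.

The eigenvalues in $\Re\la\ge0$ stay bounded for bounded $\gamma$. Their number can therefore change only at $\gamma=1$, and it equals $1$ at $\gamma=0$. Since $f_1'(0)=\int t^{-1}d\sigma<0$, a simple eigenvalue crosses $0$ from right to left as $\gamma$ increases through $1$. This proves the lemma.

\section{Monotonicity of the function $\fq$}\label{a:q}

Let $0\le b\le1$ and $0<\theta\le\pi$. Put $X=t\coth t$ and $Y=t^2/\sinh^2t$, and define
\[
\alpha=\frac{\cos^2\frac\theta2\,\sinh^2t}{\sinh^2t+\sin^2\frac\theta2},\qquad
\fq_0=t\tanh t-\frac X2,\qquad\fq_1=\frac X2-2bY+b^2XY.
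\]
Then $\fq_1-\fq_0=X(bt-\tanh t)^2/\sinh^2t\ge0$, and \eqref{q} reads $\fq=(1-\alpha)\fq_0+\alpha\fq_1$. The weight $\alpha\in[0,1)$ is nondecreasing in $t$. So it suffices to show that $\fq_0'>0$ and $\fq_1'>0$.

The first inequality follows from $X'\le\tanh t<(t\tanh t)'$. For the second we use $tX'=X-Y$, $tY'=-2Y(X-1)$ and $Y<1<X<1+t$. These give
\[
t\fq_1'=(X-Y)\big(\tfrac12+b^2Y\big)+2bY(X-1)(2-bX)\ge(X-1)\big[\tfrac12+Yb(4+b-2bX)\big].
\]
By concavity in $b$,
\[
b(4+b-2bX)\ge\min(0,5-2X)\ge\min(0,3-2t).
\]
Finally, $Y<(1+t^2/6)^{-2}\le3/(2t^2)$, and $3(2t-3)\le t^2$. So the bracket is positive, and $\fq_1'>0$.

\end{document}
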